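\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (Main theorem)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\no}{\mathfrak{n}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[An elementary proof of the large-period limit]
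{An elementary proof of the large-period limit for equations of discrete turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the resonant system associated with the damped/driven cubic NLS
equation on a torus of large period. Dymov, Kuksin, Maiocchi and
Vl\u adu\c t proved that the energy spectrum of its second order quasisolution
is close to the solution of a non-autonomous wave kinetic equation.
We give a short self-contained proof of this theorem in all dimensions
$d\ge2$, with a slightly better error term. One application of the Poisson
formula replaces the circle method, a count of rectangles replaces Feynman
diagrams and Bezout's theorem, and an exact identity replaces the averaging
argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

The Zakharov--L'vov model of wave turbulence \cite{ZL,DK1} is the cubic NLS
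equation on a torus of period $L$, with a nonlinearity of size $\lambda$, a
dissipation of size $\nu$ and a random force of size $\sqrt\nu$. If $\nu\to0$
while $L$ and $\rho=\lambda/\nu$ are fixed, only the exactly resonant
interactions survive \cite{HKM,KM16}. The subsequent limit $L\to\infty$ was
studied heuristically in \cite{KM15} and rigorously in \cite{DKMV}. Our purpose
is to give a simple proof of the main theorem of the latter work.

Let $d\ge2$, $L\ge2$ and $\Z^d_L=L^{-1}\Z^d$. A {\it rectangle} is an ordered
quadruple of distinct points $s_1,s_2,s_3,s_4\in\Z^d_L$ such that
$s_1+s_2=s_3+s_4$ and $|s_1|^2+|s_2|^2=|s_3|^2+|s_4|^2$. The set of rectangles
is invariant under the permutations
\be\label{sym}
s_1\leftrightarrow s_2,\qquad s_3\leftrightarrow s_4,\qquad
(s_1,s_2)\leftrightarrow(s_3,s_4).
\ee
The rectangles with $s_4=s$ form a set $\cR_s$, parametrised as
\be\label{xy}
(s_1,s_2,s_3,s_4)=(s+x,\ s+y,\ s+x+y,\ s),\qquad x\cdot y=0,
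\ee
with $x,y\in\Z^d_L\setminus\{0\}$. For a function $f_s$ we abbreviate $f_{s_j}$ to
$f_j$. The {\it equation of discrete turbulence} is
\be\label{eq}
\dot a_s+\ga_sa_s=i\rho L^{-d}\Big(\sum_{\cR_s}a_1a_2\bar a_3-|a_s|^2a_s\Big)
+b(s)\dot\beta_s,\qquad a_s(0)=0,
\ee
where $s\in\Z^d_L$. Here the $\beta_s$ are independent complex Wiener processes
with $\EE|\beta_s(\tau)|^2=2\tau$, and $b$ is a real Schwartz function on $\R^d$.
Of the assumptions made in \cite{DKMV} on the dissipation we need only that
$\ga_s\ge1$ is a smooth function of $s\in\R^d$ which, together with each of its
derivatives, grows at most polynomially.

The scaling is $\rho=\eps L$ for $d\ge3$ and $\rho=\eps L(\ln L)^{-1/2}$ for
$d=2$, with $0<\eps\le1/2$. To treat both cases at once we define
\[
\begin{array}{llll}
N=L^{d-1},&\quad \delta_L=L^{-1/2},&\quad C_d=\zeta(d-1)/\zeta(d)
&\quad\text{if } d\ge3,\\[3pt]
N=L\sqrt{\ln L},&\quad \delta_L=1/\ln L,&\quad C_d=1/\zeta(2)
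&\quad\text{if } d=2.
\end{array}
\]
Thus $\rho L^{-d}=\eps/N$, $N\ge1$ and $L^{d-1}\le 2N$.

\subsection{The main result}

{\it Quasisolutions.} Put
\[
Y_s(u,v,w)=\frac1N\Big(\sum_{\cR_s}u_1v_2\bar w_3-u_sv_s\bar w_s\Big).
\]
The coefficients of the formal expansion in $\eps$ of the solution of
\eqref{eq} are
\be\label{ak}
\begin{split}
a^{(0)}_s(\tau)&=b(s)\int_0^\tau e^{-\ga_s(\tau-l)}\,d\beta_s(l),\\
a^{(k)}_s(\tau)&=i\sum_{k_1+k_2+k_3=k-1}\int_0^\tau e^{-\ga_s(\tau-l)}\,
Y_s\big(a^{(k_1)},a^{(k_2)},a^{(k_3)}\big)(l)\,dl .
\end{split}
\ee
The {\it quasisolution} and its {\it energy spectrum} are
\[
\cA=a^{(0)}+\eps a^{(1)}+\eps^2a^{(2)},\qquad
\no_{s,L}(\tau)=\EE|\cA_s(\tau)|^2 .
\]

{\it Wave kinetic equation.} Let $\mu$ be the measure on the quadric
$\Sigma=\{(x,y)\in\R^{2d}:x\cdot y=0\}$ with density $(|x|^2+|y|^2)^{-1/2}$
with respect to the Euclidean volume element. For $s\in\R^d$ and
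$(x,y)\in\Sigma$ define $s_1,\dots,s_4$ by \eqref{xy}. Set
$\sigma_1=\sigma_2=-1$, $\sigma_3=\sigma_4=1$ and
\begin{gather}
K_s(\tau)f=4C_d\int_\Sigma\ \sum_{j=1}^4\sigma_j\cZ^j(\tau)\prod_{k\ne j}f_k\ d\mu,
\label{K}\\
\cZ^j(\tau)=\int_0^\tau e^{-\ga_j(\tau-l)}\prod_{k\ne j}
\frac{\sinh\ga_kl}{\sinh\ga_k\tau}\,dl,\qquad \cZ^j(0)=0.\label{Z}
\end{gather}
The wave kinetic equation (WKE) is
\be\label{WKE}
\dot\zz_s=-2\ga_s\zz_s+\eps^2K_s(\tau)\zz+2b(s)^2,\qquad \zz(0)=0,\qquad s\in\R^d.
\ee

We write $\lan s\ran=\max(1,|s|)$ and $|f|_r=\sup_s\lan s\ran^r|f_s|$, the
supremum being over $\Z^d_L$ if $f$ is defined only there. A solution of
\eqref{WKE} means a continuous function of $(\tau,s)$ which satisfies the
equation for each $s$, and for which $|\zz(\tau)|_{d+1}$ is locally bounded. By
$C^\#(s)$ we denote functions with $|C^\#|_r<\infty$ for all $r$. Neither these
functions nor the constants $C,C_r$ depend on $L$, $\eps$ or $\tau$.

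\begin{thmA}
Let $d\ge2$. Then $\no_{s,L}(\tau)\le C^\#(s)$. For every $r$ there is
$\eps_r\in(0,1/2]$ such that for $0<\eps\le\eps_r$ equation \eqref{WKE} has a
unique solution $\zz$, and
\be\label{main}
|\no_{\cdot,L}(\tau)-\zz(\tau)|_r\le C_r\big(\eps^4+\eps^2\delta_L\big)
\qquad\forall\,\tau\ge0,\ L\ge2.
\ee
In particular, the left-hand side is at most $2C_r\eps^3$ if $d\ge3$ and
$L\ge\eps^{-2}$, or if $d=2$ and $L\ge e^{1/\eps}$.
\end{thmA}

The bound on $\no_{s,L}$ and the last assertion make up Theorem~A of
\cite{DKMV}. The long-time estimate which accompanies it there is
Corollary~\ref{c:long} below.

\subsection{Outline of the proof: Poisson's formula and rectangles}

The proof in \cite{DKMV} has three parts. Sums over a quadric are evaluated
by a refinement \cite{VDKM} of Heath-Brown's circle method \cite{HB}. The terms
of order $\eps^3$ and $\eps^4$ are written, using the diagrams of \cite{DK2}, as
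sums over intersections of quadrics, and are bounded by Bezout's theorem
over finite fields. Finally, the WKE is extracted from increments of the
spectrum over short time intervals. Dymov \cite{D} has since replaced the second
part by an induction on cumulants, which involves only one quadric at a time and
bounds the terms of all orders. His argument still uses the circle method, and
takes the kinetic approximation at second order from \cite{DKMV}.

We give new arguments for all three parts. For a Schwartz function $\Phi$ on
$\R^{2d}$ let
\[
S_L(\Phi)=\frac1{N^2}\sum_{\substack{x,y\in\Z^d_L\setminus\{0\}\\ x\cdot y=0}}\Phi(x,y),
\qquad
\|\Phi\|=\max_{|\kappa|\le m}|\partial^\kappa\Phi|_m,\quad m=5d+4.
\]
In Section~\ref{s:series} we show that the odd powers of $\eps$ are absent from
$\no_{s,L}$, and that the coefficient of $\eps^2$ satisfies an exact linear
equation whose right-hand side is a sum $S_L$. Section~\ref{s:sums} evaluates
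such sums.

\begin{thmB}
We have $\big|\int_\Sigma\Phi\,d\mu\big|\le C\|\Phi\|$ and
\[
\Big|S_L(\Phi)-C_d\int_\Sigma\Phi\,d\mu\Big|\le C\delta_L\|\Phi\| .
\]
\end{thmB}

The form $x\cdot y$ is linear in $y$, so Poisson summation in $y$ turns
$S_L(\Phi)$ into a sum over integer $2\times d$ matrices. Those of rank one give
the main term, and those of rank two are bounded trivially.

Section~\ref{s:quasi} treats the coefficient of $\eps^4$.

\begin{thmC}
$\EE|a^{(2)}_s(\tau)|^2\le C^\#(s)$.
\end{thmC}

Its proof uses orthogonality and one counting fact: $k$ given vertices can be
completed to a rectangle of bounded size in $O(N^{3-k})$ ways. Theorem~A then
follows in Section~\ref{s:kin} from one Picard iteration for the WKE.

\smallskip

As a statement, Theorem~B is not new. Such asymptotics were obtained in
\cite{FGH} for $d=2$, and in \cite{BGHS,VDKM} by the circle method, with better
error terms than Theorem~A requires. The partial Fourier transform in our
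proof is a standard device in the theory of theta functions; see \cite{G} for
its use in summation formulae on quadrics. Sorting Gaussian monomials by
their coinciding modes and then counting vertex by vertex is an idea familiar
from the work of Deng and Hani \cite{DH}. Formula \eqref{dis} and a stronger form
of Lemma~\ref{l:K} go back to \cite{DK1}. We use none of these works in the
proofs.

\begin{remark}
In \cite{DKMV} the constant $C_d$ of the WKE is defined as the constant in the
asymptotic formula of Theorem~B, so it is necessarily the one given above. The
closed expression for $d\ge3$ printed after Theorem~3.1 in the arXiv text of
\cite{DKMV} carries an extra factor $\zeta(4d-2)/\zeta(2d-2)$. Our computation
shows that this factor should be omitted, in agreement with \cite{BGHS}.
\end{remark}

\section{Series expansion: an exact equation for the second order term}
\label{s:series}

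\subsection{Two symmetries}

From now on $a$ stands for $a^{(0)}$. The processes $a_s$ are independent and
Gaussian, and for $l\le\tau$
\be\label{cov}
\begin{split}
&\EE a_s(\tau)\bar a_s(l)=e^{-\ga_s(\tau-l)}n_s(l),\\
&n_s(l)=2b(s)^2\int_0^le^{-2\ga_st}dt=\frac{b(s)^2}{\ga_s}\big(1-e^{-2\ga_sl}\big).
\end{split}
\ee
In particular $\|a_s(l)\|_{L^p}\le C(p)|b(s)|$ for $p<\infty$. So for fixed $L$
the series in \eqref{ak} converge absolutely in every such $L^p$, uniformly in
time, and we may exchange sums, integrals and expectations.

Consider a product of factors $a_k$ and $\bar a_k$, taken at arbitrary times.
Its {\it charge} is the function $q:\Z^d_L\to\Z$, where $q(k)$ is the number of
factors $a_k$ minus the number of factors $\bar a_k$. Replacing a single $\beta_k$
by $e^{i\theta}\beta_k$ preserves the law of the noise and multiplies the product by
$e^{i\theta q(k)}$. Hence
\be\label{orth}
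\text{products with different charges are orthogonal in }L^2.
\ee

Replacing every $\beta_k$ by $\bar\beta_k$ also preserves the law. By induction in
\eqref{ak}, it changes $a^{(k)}$ into $(-1)^k\bar a^{(k)}$. So the polynomial
$\eps\mapsto\no_{s,L}$ is even:
\be\label{even}
\no_{s,L}=n_s+\eps^2n^{(2)}_s+\eps^4\,\EE|a_s^{(2)}|^2,\qquad
n^{(2)}_s=\EE|a^{(1)}_s|^2+2\Re\,\EE a_s^{(2)}\bar a_s .
\ee

\subsection{The second order term}

With $s_1,\dots,s_4$ as in \eqref{xy} and $\Gamma=\ga_1+\ga_2+\ga_3+\ga_4$, define for
all $s,x,y\in\R^d$
\be\label{Phi}
\Phi_{s,\tau}(x,y)=\sum_{j=1}^4\sigma_jJ_j,\qquad
J_j=\int_0^\tau e^{-\Gamma(\tau-l)}\prod_{k\ne j}n_k(l)\,dl .
\ee
Since $n_k(l)$ is a constant multiple of $e^{-\ga_kl}\sinh\ga_kl$, we have
\[
e^{-\ga_k(\tau-l)}n_k(l)=\frac{\sinh\ga_kl}{\sinh\ga_k\tau}\,n_k(\tau).
\]
Thus $J_j=\cZ^j(\tau)\prod_{k\ne j}n_k(\tau)$, and
\be\label{Kn}
K_s(\tau)n(\tau)=4C_d\int_\Sigma\Phi_{s,\tau}\,d\mu .
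\ee

\begin{proposition}\label{p:exact}
For $s\in\Z^d_L$ we have $n_s^{(2)}(0)=0$ and
\[
\dot n^{(2)}_s+2\ga_sn_s^{(2)}=4S_L(\Phi_{s,\tau}).
\]
\end{proposition}

\begin{proof}
By \eqref{ak},
$d\cA_s=(-\ga_s\cA_s+i\eps Y_s(\cA,\cA,\cA))\,d\tau+b(s)\,d\beta_s$, up to a drift
which is a polynomial in $\eps$ divisible by $\eps^3$. Apply It\^o's formula to
$|\cA_s|^2$, take the expectation and compare the coefficients of $\eps^2$:
\be\label{ito}
\dot n^{(2)}_s+2\ga_sn_s^{(2)}=2\Re\,\frac iN\,\frac{d}{d\eps}\Big|_{\eps=0}
\Big(\sum_{\cR_s}\EE\,\cA_1\cA_2\bar\cA_3\bar\cA_4-\EE|\cA_s|^4\Big).
\ee
The term $\EE|\cA_s|^4$ is real and does not contribute. For a fixed rectangle
the derivative is a sum of four terms, one of which is
$\EE\,a_1a_2\bar a_3\bar a_4^{(1)}$. Now $a_4^{(1)}$ is a combination of products
$a_{s_1'}a_{s_2'}\bar a_{s_3'}$. As $s_1,s_2,s_3$ are distinct, exactly two of these have
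the charge of $a_1a_2\bar a_3$, namely those with $\{s_1',s_2'\}=\{s_1,s_2\}$ and
$s_3'=s_3$. By \eqref{orth}, independence and \eqref{cov},
\[
\EE\,a_1a_2\bar a_3\bar a_4^{(1)}=-\frac{2i}N\int_0^\tau e^{-\ga_4(\tau-l)}
\prod_{k=1}^3e^{-\ga_k(\tau-l)}n_k(l)\,dl=-\frac{2i}NJ_4 .
\]
The symmetries \eqref{sym}, the last one combined with complex conjugation, show
that the term with the superscript $(1)$ at the $j$-th place equals
$-2iN^{-1}\sigma_jJ_j$. It remains to insert this in \eqref{ito}.
\end{proof}

\section{Estimates for the sums}\label{s:sums}

We need two facts from calculus, which are checked in Appendix~\ref{a:calc}. The
first is the formula
\be\label{dis}
\int_\Sigma\Phi\,d\mu=\int_{\R^d}\frac{dx}{|x|}\int_{x^\perp}\Phi(x,y)\,dy,
\ee
where $dy$ is the Euclidean volume element of the hyperplane $x^\perp$. The second
concerns Riemann sums.

\begin{lemma}\label{l:riem}
Let $F\in C^1(\R^d\setminus\{0\})$ satisfy
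\be\label{F}
|F(x)|+|x||\nabla F(x)|\le C|x|^{-1}\lan x\ran^{-d}.
\ee
Then $h^d\sum_{u\in\Z^d\setminus\{0\}}F(hu)=\int F\,dx+O(h^{1/2})$ for $0<h\le1$.
\end{lemma}

\subsection{Proof of Theorem B}

Assume that $\|\Phi\|=1$ and let
\[
\Psi(x,\eta)=\int_{\R^d}\Phi(x,y)e^{-2\pi iy\cdot\eta}\,dy .
\]
Integration by parts gives
\be\label{Psi}
|\Psi|+|\nabla\Psi|\le C\lan x\ran^{-4d-2}\lan\eta\ran^{-4d-2}.
\ee
For $x\ne0$ we set
\[
F(x)=\int_\R\Psi(x,tx)\,dt=\frac1{|x|}\int_{x^\perp}\Phi(x,y)\,dy ;
\]
the second equality is Fourier inversion on the line $\R x$. Since
$\int\lan tx\ran^{-3}dt=C|x|^{-1}$ and $\int|t|\lan tx\ran^{-3}dt=C|x|^{-2}$, estimate
\eqref{Psi} implies \eqref{F}. By \eqref{dis},
\[
I:=\int_\Sigma\Phi\,d\mu=\int F\,dx=O(1),
\]
which is the first assertion.

\smallskip

{\it Step 1. Poisson summation.} Adding the terms with $y=0$ changes $N^2S_L(\Phi)$
by $O(L^d)$. Write $x=u/L$, $y=v/L$ with $u,v\in\Z^d$. We express the condition
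$u\cdot v=0$ by $\int_0^1e^{2\pi i\alpha u\cdot v}d\alpha$ and apply the Poisson formula in $v$:
\be\label{poisson}
N^2S_L(\Phi)=L^d\int_0^1\sum_{u\ne0}\ \sum_{w\in\Z^d}
\Psi\big(u/L,\,L(w-\alpha u)\big)\,d\alpha+O(L^d).
\ee

{\it Step 2. Linearly independent pairs $(u,w)$.} Fix $\alpha$. The $2d$ arguments of
$\Psi$ in \eqref{poisson} form $d$ vectors $\xi_i=(u_i/L,\,L(w_i-\alpha u_i))$ of the plane
lattice
\[
\Lambda=\big\{(p/L,\,L(p'-\alpha p)):\ p,p'\in\Z\big\}.
\]
This lattice is unimodular, so any two of its vectors have an integer
determinant. The vectors $\xi_i$ determine $(u,w)$, and they span $\R^2$ if $u$ and $w$
are independent.

Suppose that the disc $|\xi|\le T$ contains two independent vectors
$\xi',\xi''\in\Lambda$. Then any $\xi\in\Lambda$ in this disc is determined by the integers
$\det(\xi,\xi')$ and $\det(\xi,\xi'')$, which lie in $[-T^2,T^2]$. So the disc contains at most
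$(2T^2+1)^2$ points of $\Lambda$. Consequently, for every $T\ge1$ there are at most
$(2T^2+1)^{2d}$ independent pairs $(u,w)$ with $T-1\le\max_i|\xi_i|<T$. By \eqref{Psi}, the sum
over all independent pairs is bounded by
\[
C\sum_{T=1}^\infty(2T^2+1)^{2d}\,T^{-4d-2}<\infty,
\]
uniformly in $\alpha$ and $L$. These pairs therefore contribute $O(L^d)$ to
\eqref{poisson}.

\smallskip

{\it Step 3. Parallel pairs.} Fix $u\ne0$ and let $g=\gcd(u)$ be the greatest common
divisor of its components. The integer vectors parallel to $u$ are $w=ju/g$, $j\in\Z$.
The intervals $[j/g-1,j/g)$ cover the line exactly $g$ times, so
\[
\sum_{j\in\Z}\int_0^1\Psi\big(u/L,\,L(j/g-\alpha)u\big)\,d\alpha
=g\int_\R\Psi(u/L,Ltu)\,dt=gL^{-2}F(u/L).
\]
Since $g=\sum_{k|g}\varphi(k)$, where $\varphi$ is Euler's function, we arrive at
\[
N^2S_L(\Phi)=L^{d-2}\sum_{k\ge1}\varphi(k)\sum_{u\ne0}F(ku/L)+O(L^d).
\]
For $k>L$ the inner sum is $O((L/k)^{d+1})$ by \eqref{F}. So these $k$ contribute at most
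$CL^{2d-1}\sum_{k>L}k^{-d}=O(L^d)$. For $k\le L$ we apply Lemma~\ref{l:riem} with $h=k/L$
and get
\[
N^2S_L(\Phi)=L^{2d-2}\Big(I\sum_{k\le L}\frac{\varphi(k)}{k^d}
+O\Big(L^{-1/2}\sum_{k\le L}k^{3/2-d}\Big)+O(L^{2-d})\Big).
\]
If $d\ge3$, the first sum equals $\zeta(d-1)/\zeta(d)+O(L^{2-d})$ and the second is
bounded. If $d=2$, the first sum equals $\ln L/\zeta(2)+O(1)$ and the second is
$O(L^{1/2})$. Here we used the classical formulas
$\sum_k\varphi(k)k^{-d}=\zeta(d-1)/\zeta(d)$ and, with partial summation,
$\sum_{k\le t}\varphi(k)=t^2/(2\zeta(2))+O(t\ln 2t)$; see
\cite[Theorems 288 and 330]{HW}. Division by $N^2$ completes the proof. \qed

\subsection{Counting rectangles}

\begin{lemma}\label{l:count}
Let $T\ge1$ and $k\in\{1,2,3\}$, and prescribe the values of any $k$ of the vertices
$s_1,\dots,s_4$. Then at most $CT^mN^{3-k}$ rectangles in the ball $\{|s|\le T\}$ have
these vertices.
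\end{lemma}

\begin{proof}
By \eqref{sym} we may assume that $s_4$ is prescribed. In \eqref{xy} we have
$|x|,|y|\le2T$. For $k=1$ apply Theorem~B to $\Phi=e^{-(|x|^2+|y|^2)/T^2}$, which is positive,
is at least $e^{-8}$ at these points and satisfies $\|\Phi\|\le CT^m$.

Let $k=2$. If $s_1$ is prescribed, then $y$ lies in the given hyperplane $x^\perp$ and
determines the rectangle; the case of $s_2$ is symmetric. If $s_3$ is prescribed, then $x$
lies on the sphere $x\cdot(s_3-s_4-x)=0$ and determines the rectangle. Given a hyperplane or
a sphere, all lines parallel to a suitable coordinate axis meet it in at most two points.
So there are at most $2(4TL+1)^{d-1}\le CT^mN$ rectangles.

Finally, three vertices determine the fourth.
\end{proof}

\section{Quasisolutions}\label{s:quasi}

\subsection{The term of order $\eps^2$}

For a function $f_s(\tau)$ let
\[
(Df)_s(\tau)=\int_0^\tau e^{-2\ga_s(\tau-l)}f_s(l)\,dl ,
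\]
and denote by $Kf$ the function $(\tau,s)\mapsto K_s(\tau)f(\tau)$.

\begin{proposition}\label{p:second}
For $s\in\Z^d_L$ and $\tau\ge0$,
\[
|n^{(2)}_s(\tau)|\le C^\#(s),\qquad
|n^{(2)}_s(\tau)-(DKn)_s(\tau)|\le C^\#(s)\,\delta_L .
\]
\end{proposition}

\begin{proof}
Each derivative of $e^{-2t\ga_s}$ in $s$, or of $e^{-t\Gamma}$ in $(s,x,y)$, is bounded by
$e^{-t}$ times a polynomial in these variables which is independent of $t\ge0$. So by
\eqref{cov} the functions $n(l)$, $l\ge0$, form a bounded set in the Schwartz space on $\R^d$.
Any three of the four points \eqref{xy} are the image of $(s,x,y)$ under a linear
isomorphism of $\R^{3d}$. Hence the products $\prod_{k\ne j}n_k(l)$, and then also the
integrals $J_j$ in \eqref{Phi}, are bounded in the Schwartz space on $\R^{3d}$, uniformly in
time. In particular, $\|\Phi_{s,\tau}\|\le C^\#(s)$.

Theorem~B and \eqref{Kn} now give
\[
|4S_L(\Phi_{s,\tau})|\le C^\#(s),\qquad
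|4S_L(\Phi_{s,\tau})-(Kn)_s(\tau)|\le C^\#(s)\,\delta_L .
\]
By Proposition~\ref{p:exact}, $n^{(2)}$ is the image of $4S_L(\Phi_{s,\tau})$ under $D$. Since
$\ga_s\ge1$, both estimates follow.
\end{proof}

\subsection{Proof of Theorem C}

Fix $s$ and $\tau$. Substituting the formula for $a^{(1)}$ into that for $a^{(2)}$, we get
\[
a^{(2)}_s(\tau)=N^{-2}\sum_\omega X_\omega .
\]
Here $\omega$ consists of an index $j\in\{1,2,3\}$, an {\it outer} quadruple $(s_1,s_2,s_3,s)$
and an {\it inner} quadruple $(s_1',s_2',s_3',s_j)$. Each quadruple is either a rectangle or
has four equal entries. We call the two points $s_i$, $i\in\{1,2,3\}\setminus\{j\}$, the
{\it outer leaves}, and the three points $s_i'$ the {\it inner leaves}. The summands are
\[
X_\omega=\pm\int_0^\tau dl\int_0^ldl'\,e^{-\ga_s(\tau-l)-\ga_j(l-l')}M_\omega(l,l'),
\]
where $M_\omega$ is a product of five factors $a_k$ or $\bar a_k$, one for each leaf $k$. The
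factors of the outer leaves are taken at time $l$, and those of the inner leaves at time $l'$.

For $T=1,2,\dots$ let $\Omega_T$ be the set of $\omega$ for which the largest norm of an entry of
the two quadruples lies in $[T-1,T)$. It is empty unless $T>|s|$. Every entry is a signed sum of
at most five leaves, so some leaf of $\omega\in\Omega_T$ has norm at least $(T-1)/5$. By
H\"older's inequality,
\[
\|X_\omega\|_{L^2}\le C\prod_{\text{leaves }k}|b(k)|\le C_rT^{-r}\qquad
\forall\,\omega\in\Omega_T,\ \forall\, r.
\]
It is enough to prove that for all $r$
\be\label{shell}
\Big\|\sum_{\omega\in\Omega_T}X_\omega\Big\|_{L^2}\le C_rT^{2m-r}N^2,
\ee
since summation over $T>|s|$ then gives the theorem.

If one of the quadruples has four equal entries, then $\omega$ is determined by $j$ and the
other quadruple, whose last entry is $s$ or, for the inner one, $s_j=s$. By
Lemma~\ref{l:count} there are at most $CT^mN^2$ such $\omega$ in $\Omega_T$. Their sum satisfies
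\eqref{shell} by the triangle inequality.

From now on let both quadruples be rectangles. Then the outer leaves are distinct, and so are
the inner leaves. Say that an outer and an inner leaf {\it cancel} if they coincide and exactly
one of their two factors is conjugated. Let $c\in\{0,1,2\}$ be the number of cancelling pairs,
and let $q$ be the charge of $M_\omega$. The support of $q$ has at most five points and contains
every leaf which is not cancelled. Moreover $\sum_k|q(k)|=5-2c$, so $q$ determines $c$.

We make two counts in $\Omega_T$ with the help of Lemma~\ref{l:count}. In both, the index $j$ and
the positions of the cancelled leaves can be chosen in a bounded number of ways.

\smallskip

(a) {\it At most $CT^{2m}N^{4-c}$ elements $\omega$ have a given value of $c$.} Indeed, there are
at most $CT^mN^2$ outer rectangles. Once the outer rectangle is chosen, $1+c$ vertices of the
inner one are known, namely $s_j$ and the cancelled leaves. This leaves at most $CT^mN^{2-c}$
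inner rectangles.

\smallskip

(b) {\it At most $CT^mN^c$ elements $\omega$ have a given charge $q$.} Indeed, the $2-c$
uncancelled outer leaves lie in the support of $q$. Counting also $s$, we know $3-c$ vertices of
the outer rectangle up to a bounded number of choices, which leaves at most $CT^mN^c$ outer
rectangles. Each inner leaf then either lies in the support of $q$ or equals an outer leaf, so
there are at most $7^3$ inner rectangles.

\smallskip

By \eqref{orth}, $\EE X_\omega\bar X_{\omega'}=0$ unless $\omega$ and $\omega'$ have the same
charge. By (a) and (b) there are at most $CT^{3m}N^4$ such pairs $(\omega,\omega')$, and each of
them contributes at most $C_rT^{-2r}$ to the square of the norm. This proves \eqref{shell}. \qed

\section{Kinetic equation}\label{s:kin}

\subsection{Kinetic integrals}

\begin{lemma}\label{l:K}
If $r>d$, then for $j=1,\dots,4$ and $s\in\R^d$
\[
\int_\Sigma\ \prod_{k\ne j}\lan s_k\ran^{-r}\,d\mu\le C_r\lan s\ran^{-r}.
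\]
\end{lemma}

\begin{proof}
If $j\ne4$, one of the three factors is $\lan s\ran^{-r}$. If $j=4$, then at each point one of
them is at most $3^r\lan s\ran^{-r}$, because $s=s_1+s_2-s_3$. So it suffices to bound
$\int\lan s_i\ran^{-r}\lan s_k\ran^{-r}d\mu$ for $1\le i<k\le3$, uniformly in $s$. By the symmetry
$x\leftrightarrow y$ we may take $i=1$. We use \eqref{dis}. When $y$ runs over $x^\perp$, the point
$s_k$ runs over an affine hyperplane, so $\int_{x^\perp}\lan s_k\ran^{-r}dy\le C_r$. The remaining
integral is
\[
\int\frac{\lan s+x\ran^{-r}}{|x|}\,dx\le\int_{|x|\le1}\frac{dx}{|x|}+\int\lan x\ran^{-r}dx<\infty .
\qedhere
\]
\end{proof}

By \eqref{Z} we have $0\le\cZ^j(\tau)\le\min(\tau,1)$. So the lemma implies that for $r>d$
\be\label{lip}
|K(\tau)f-K(\tau)f'|_r\le C_r\big(|f|_r+|f'|_r\big)^2|f-f'|_r,\qquad K(\tau)0=0.
\ee
Let $X_r$ be the Banach space of continuous functions $f_s(\tau)$ on $[0,\infty)\times\R^d$ with
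finite norm $\sup_\tau|f(\tau)|_r$. The operator $D$ has norm at most $1/2$ in $X_r$. The operator
$K$ also maps $X_r$ to itself. Indeed, the kernels $\cZ^j$ are continuous, and for bounded $s$ the
integrand in \eqref{K} is dominated by a multiple of
$\sum_j\prod_{k\ne j}\lan s_k-s\ran^{-r}$, which is an integrable function of $(x,y)$ alone.

\subsection{Proof of Theorem A}

The bound $\no_{s,L}(\tau)\le C^\#(s)$ follows from \eqref{even}, \eqref{cov},
Proposition~\ref{p:second} and Theorem~C.

The norms $|\cdot|_r$ increase with $r$, so we may assume that $r\ge d+1$. Since $n=D(2b^2)$,
equation \eqref{WKE} is equivalent to
\be\label{fix}
\zz=n+\eps^2DK\zz .
\ee
By \eqref{lip}, for $\eps\le\eps_r$ the right-hand side is a contraction of the closed unit ball of
$X_r$ centred at $n$. This gives a solution $\zz$. It is the only one by \eqref{lip} with $r=d+1$
and Gronwall's lemma. By \eqref{fix}, $\zz-n=O(\eps^2)$ in $X_r$. Then \eqref{lip} gives
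$K\zz-Kn=O(\eps^2)$, so that
\be\label{picard}
\zz=n+\eps^2DKn+O(\eps^4)\quad\text{in }X_r .
\ee
On the other hand, by \eqref{even}, Proposition~\ref{p:second} and Theorem~C,
\[
\big|\no_{s,L}-n_s-\eps^2(DKn)_s\big|\le C^\#(s)\big(\eps^2\delta_L+\eps^4\big).
\]
These two relations imply \eqref{main}. Under the lower bounds for $L$ stated in the theorem we have
$\delta_L\le\eps$, which gives the last assertion. \qed

\subsection{Long-time behaviour}

Let $K(\infty)$ be the operator \eqref{K} with every $\cZ^j$ replaced by $1/\Gamma$, and let
$B_s=b(s)^2/\ga_s$. This operator also satisfies \eqref{lip}. So for $r>d$ and small $\eps$ the
stationary equation $2\ga\zz^\eps=\eps^2K(\infty)\zz^\eps+2b^2$ has a unique continuous solution with
$|\zz^\eps-B|_r\le1$. As in \eqref{picard},
\be\label{stat}
\zz^\eps=B+\eps^2(2\ga)^{-1}K(\infty)B+O(\eps^4)\quad\text{in the norm }|\cdot|_r .
\ee

\begin{corollary}\label{c:long}
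For every $r$, all sufficiently small $\eps$ (depending on $r$), $L\ge2$ and $\tau\ge0$,
\[
|\no_{\cdot,L}(\tau)-\zz^\eps|_r\le C_r\big(e^{-\tau}+\eps^4+\eps^2\delta_L\big).
\]
\end{corollary}

\begin{proof}
Again let $r\ge d+1$. We have $0\le B-n(l)\le e^{-2l}B$ and $\Gamma\ge4$. So by \eqref{Phi}
\[
\Big|J_j-\frac1\Gamma\prod_{k\ne j}B_k\Big|\le Ce^{-2\tau}\prod_{k\ne j}B_k .
\]
By \eqref{Kn} and Lemma~\ref{l:K}, $|(Kn)(\tau)-K(\infty)B|_r\le C_re^{-2\tau}$. Hence
\[
\big|(DKn)(\tau)-(2\ga)^{-1}K(\infty)B\big|_r\le C_r(1+\tau)e^{-2\tau}\le C_re^{-\tau}.
\]
Now compare \eqref{picard} with \eqref{stat} and use \eqref{main}.
\end{proof}

\appendix

\section{Proofs of \eqref{dis} and Lemma~\ref{l:riem}}\label{a:calc}

\subsection{Formula \eqref{dis}}
Write $x=(x',x_d)$ and $y=(y',y_d)$. Outside the null set $\{x_d=0\}$ the quadric $\Sigma$ is the
graph $y_d=-x'\cdot y'/x_d$. The gradient of $x\cdot y$ is $(y,x)$, so the volume element of this
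graph is $(|x|^2+|y|^2)^{1/2}|x_d|^{-1}dx\,dy'$. In the same way, the volume element of $x^\perp$ is
$|x||x_d|^{-1}dy'$. Both sides of \eqref{dis} therefore equal $\int\Phi\,|x_d|^{-1}dx\,dy'$. \qed

\subsection{Lemma~\ref{l:riem}}
Let $Q_u=hu+[-h/2,h/2]^d$ for $u\in\Z^d$. If $u\ne0$, then all points of $Q_u$ have norm at least
$h/2$, and their norms are comparable up to a factor depending only on $d$. So by \eqref{F}, for
$x\in Q_u$,
\[
|F(x)-F(hu)|\le Ch|x|^{-2}\lan x\ran^{-d}\le Ch^{1/2}|x|^{-3/2}\lan x\ran^{-d}.
\]
On $Q_0$ we have $|x|\le Ch$, so there $|F(x)|$ itself obeys the last bound. As $d\ge2$, the function
$|x|^{-3/2}\lan x\ran^{-d}$ is integrable over $\R^d$. Integrating over each cube and summing, we get
the assertion. \qed

\end{document}
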